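\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathfrak e}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\KK}{\mathfrak K}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The dynamical Ising--Kac model in $3D$\\ with arbitrary initial states}
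\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grazieschi, Matetski and Weber showed that the near-critical Glauber dynamics of the three-dimensional Ising--Kac model converges to the dynamical $\Phi^4_3$ model, provided that the initial states converge in a Besov space of regularity above $-\frac47$. We remove all assumptions on the initial states. The rescaled dynamics is always tight at positive times, and its limit points follow the $\Phi^4_3$ dynamics. It converges if and only if the solution of an explicit deterministic system converges. This system is the mean-field equation with a one-loop correction, and an example shows that the correction cannot be dropped. In particular, the usual form of the convergence theorem holds for every regularity above $-\frac23$, and it fails at $-\frac23$.
\end{abstract}

\setcounter{tocdepth}{1}
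\tableofcontents

\section{Introduction}

We study the Glauber dynamics of the Ising--Kac model on a three-dimensional periodic lattice. The interaction has range $\ga^{-1}$, the side of the lattice is of order $\ga^{-4}$, and the temperature is close to the mean-field critical one. As $\ga\to0$, the rescaled local magnetisation $X_\ga$ is described by the dynamical $\Phi^4_3$ model
\begin{equation}\label{eq:phi}
(\partial_t-\Delta)X=-\tfrac13X^3+AX+\sqrt2\,\xi ,
\end{equation}
where $\xi$ is a space-time white noise. We determine exactly which sequences of initial spin configurations lead to a limit.

The appearance of \eqref{eq:phi} was conjectured in \cite{GLP}. Convergence was proved in \cite{BPRS,FR} in one dimension and in \cite{MW2d} in two dimensions, where the Gibbs measures were later treated in \cite{HI}. The three-dimensional case is due to Grazieschi, Matetski and Weber \cite{GMW}, who used regularity structures \cite{Hai}. Their theorem requires the initial states to converge in $\CC^\eta$, and to be bounded in a slightly better space, for some $\eta>-\frac47$. We are not aware of a later result which weakens this assumption. The limiting equation is well posed for $\eta>-\frac23$ \cite{Hai,CC}, and its solutions obey bounds which do not depend on the initial state \cite{MW}. A general spin configuration is much more singular: it gives a field of size $\ga^{-3}$ which varies on the scale $\ga^{-3}$. This corresponds to the scaling-critical regularity $-1$.

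The following heuristic explains the form of our result. At a small time $t$ the cubic damping has reduced any initial profile to size $t^{-1/2}$. The fluctuations on the scale $\sqrt t$ only have size $t^{-1/4}$, so that the initial layer is deterministic to leading order. However, the variance of the fluctuations differs from its equilibrium value by an amount of order $t^{-1/2}$. Through the cubic term this creates a drift of order $t^{-1}$, which shifts the profile by an amount of order one on each dyadic time scale. These shifts can survive in the limit. We therefore couple the mean-field equation to an equation for the covariance. The resulting \emph{one-loop system} resembles the dynamical TAP equations of the physics literature \cite{RH}. We prove that it decides convergence, so that no further correction is needed.

The proof expands $X_\ga$ around the solution of the one-loop system. The linearisation at this solution has a potential of favourable sign, and this makes all estimates uniform in the initial state. The remainder is controlled by the paracontrolled ansatz of \cite{GIP,CC}, in a form close to \cite{MW}. We do not use the theorem of \cite{GMW}, but we borrow three ideas from that paper and its companion \cite{GMW2}. These are the iteration of the Burkholder--Davis--Gundy inequality, the replacement of the spins by a fine local average, and the observation that the random bracket of the martingales shifts the mass by a finite amount. We organise the stochastic terms as Wick products with respect to predictable cumulants; Wick products with respect to ordinary cumulants were used for singular SPDEs in \cite{CS}, among others. The quintic term is treated in the spirit of \cite{HX}. Our example at regularity $-\frac23$ rests on the resonance which causes norm inflation for the cubic heat equation \cite{COW}.

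\subsection{Structure of the article}

Section~\ref{sec:model} defines the model and states Theorems~\ref{thm:main} and~\ref{thm:sharp}. Section~\ref{sec:phi} recalls the meaning of \eqref{eq:phi}, and Section~\ref{sec:loop} studies the one-loop system. The Wick calculus is developed in Section~\ref{sec:wick} and is applied to the stochastic terms in Section~\ref{sec:trees}. In Section~\ref{sec:map} we solve a deterministic fixed point problem, and in Section~\ref{sec:rem} we show that the spin system satisfies it. The two theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:sharp}. Kernel estimates are collected in Appendix~\ref{app}.

\subsection{Notation}

We set $\T=\R^3/2\mathbb Z^3$ and $\e=\ga^3$. For space-time points $z=(t,x)$, $z'=(t',x')$ and $\om=(r,y)$ we use
\[
|z|=|t|^{1/2}+|x|,\qquad |z|_\e=|z|+\e,\qquad \rho=\rho(t)=(t+\e^2)^{1/2}.
\]
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and a bound containing $p$ is claimed for every finite $p$. The parameter $\ga$ is always small enough. \emph{Constants in $\ls$ and $O(\cdot)$ depend neither on $\ga$ nor on the initial configuration.} An error is $O(\e^\infty)$ if it is $O(\e^n)$ for every $n$.

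We write $\Delta_j$, $j\ge-1$, for the Littlewood--Paley blocks, and $\la=2^{-j}$. The space $\CC^\eta$ is the closure of the smooth functions under $\sup_j2^{j\eta}\|\Delta_jf\|_\infty$. Bony's decomposition is $ff'=f\prec f'+f\circ f'+f\succ f'$. The space-time H\"older space for the distance $|z-z'|$ is $C^\alpha$. We use the envelopes
\[
\varphi_\la(x)=\la^{-3}(1+|x|/\la)^{-20},\qquad \psi_\la(z)=(1+\e/\la)^{-2}\la^{-5}(1+|z|/\la)^{-20}.
\]
Splitting the time integrals at $t/2$ gives, for $0\le\alpha<1$ and $0\le\alpha'\le3$,
\begin{equation}\label{eq:elem}
\int_{0<t'<t}\psi_\la(z-z')\,t'^{-\alpha}dz'\ls t^{-\alpha},\qquad
\e\int_0^t\rho(t-r)^{-3}\rho(r)^{-\alpha'}dr\ls\rho(t)^{-\alpha'}.
\end{equation}

\section{The dynamical Ising--Kac model}\label{sec:model}

We work in the setting of \cite{GMW}. Let $\KK:\R^3\to[0,1]$ be smooth, compactly supported and rotation invariant, with $\KK(0)=0$, $\int\KK=1$ and $\int|x|^2\KK=6$. Let $N=\lfloor\ga^{-4}\rfloor$, and let $\KK_\ga$ be the matrix with entries $\ga^3\KK(\ga(k-l))$, indexed by $\mathbb Z^3/(2N+1)\mathbb Z^3$. The spin $\sigma(k)\in\{-1,1\}$ flips at rate
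\[
\tfrac12\bigl(1-\sigma(k)\tanh(\beta\,\KK_\ga\sigma(k))\bigr),\qquad \beta=1+\e^2\mu,\qquad \mu=\mathfrak C_\ga+A_\ga ,
\]
where $A_\ga\to A$ and $\mathfrak C_\ga$ is a renormalisation constant. In \cite{GMW} the matrix $\KK_\ga$ carries a normalising factor. By Poisson summation this factor is $1+O(\e^\infty)$, so it can be absorbed in $A_\ga$.

\subsection{Convergence of the rescaled model}

Let $\eps=2/(2N+1)$, let $\T_\eps\subset\T$ be the lattice of mesh $\eps$, and write $f*_\eps f'(x)=\eps^3\sum_{y\in\T_\eps}f(x-y)f'(y)$. We set
\[
K(x)=(\ga/\eps)^3\KK(\ga x/\eps),\qquad S(t,y)=\e^{-1}\sigma(t/\e^2,y/\eps),\qquad X_\ga(t)=K*_\eps S(t).
\]
Thus $X_\ga(t)$ is a smooth function on $\T$. Let $L_\ga f=\e^{-2}(K*f-f)$, $P_t=\exp(tL_\ga)$ and $G_t=P_tK$, with $G_t=0$ for $t<0$. The two divergent constants are
\begin{equation}\label{eq:C}
c=C(0),\qquad b=2\int_{[0,1]\times\T}G\,C^2,\qquad\text{where}\quad C(t,x)=2\int_0^1(G_{|t|+s}*G_s)(x)\,ds .
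\end{equation}
By Lemma~\ref{lem:kernel}, $c\ls\e^{-1}$ and $b\ls|\log\e|$.

The \emph{one-loop system} is the following ODE for a vector $m$ and a matrix $\Sigma$, with $m(0)=\sigma(0)$ and $\Sigma(0)=0$:
\begin{equation}\label{eq:loop}
\begin{aligned}
\dot m&=-m+\tanh\bigl((1+\e^2c)h-\varsigma\tanh h\bigr),& h&=\KK_\ga m,\quad \varsigma(k)=(\KK_\ga\Sigma\KK_\ga)(k,k),\\
\dot\Sigma&=B\Sigma+\Sigma B^{\mathsf T}+2\operatorname{diag}(1-m\tanh h),& B&=-1+\operatorname{diag}(1-\tanh^2h)\,\KK_\ga .
\end{aligned}
\end{equation}
Functions and products of vectors are taken componentwise. The solution is global, since $|m|\le1$ and the equation for $\Sigma$ is linear. The \emph{one-loop profile} is
\[
u_\ga(t)=K*_\eps U(t),\qquad U(t,y)=\e^{-1}m(t/\e^2,y/\eps).
\]
The \emph{mean-field profile} is defined in the same way from the equation $\dot m=-m+\tanh h$.

\begin{theorem}\label{thm:main}
There are constants $a_\ga$, bounded in $\ga$, such that the following holds with $\mathfrak C_\ga=c-b-a_\ga$. Let $\ga\to0$ along a sequence, let the initial spin configurations be arbitrary, and let $\eta<-\frac12$.
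\begin{enumerate}
\item[(i)] One has $\E\|X_\ga(t)\|_{\CC^\eta}^p\ls(t\wedge1)^{-p/2}$. The sequence $X_\ga$ is tight in the Skorokhod space $\mathcal D((0,\infty),\CC^\eta)$, and each limit point is a continuous Markov process with the transition semigroup of \eqref{eq:phi}.
\item[(ii)] The following statements are equivalent:
\begin{enumerate}
\item[(a)] $X_\ga$ converges in law in $\mathcal D((0,\infty),\CC^\eta)$;
\item[(b)] $\E X_\ga(t)$ converges as a distribution for every $t\in(0,1]$;
\item[(c)] $u_\ga$ converges locally uniformly on $(0,1]\times\T$.
\end{enumerate}
In this case the limit law and the limit of $u_\ga$ determine each other.
\item[(iii)] Suppose that $X_\ga(0)$ is bounded in $\CC^{\bar\eta}$ for some $\bar\eta>-\frac23$ and converges as a distribution to $X^0$. Then, for $\eta<\bar\eta$, the processes $X_\ga$ converge in law in $\mathcal D([0,\infty),\CC^\eta)$ to the solution of \eqref{eq:phi} with initial state $X^0$.
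\end{enumerate}
\end{theorem}

Neither the exponent in (iii) nor the choice of the system \eqref{eq:loop} is an artefact of the proof.

\begin{theorem}\label{thm:sharp}
For each of the following two properties there are initial configurations which have this property, and for which $X_\ga$ converges on $(0,\infty)$ to the solution of \eqref{eq:phi} started from a non-zero constant:
\begin{enumerate}
\item[(i)] $\|X_\ga(0)\|_{\CC^{-2/3}}\to0$;
\item[(ii)] the mean-field profile tends to zero locally uniformly on $(0,1]\times\T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main}(iii) extends the convergence statement of \cite{GMW} from $-\frac47$ to $-\frac23$. It also replaces the topology of distributions by that of $\CC^\eta$. Part (ii) covers initial states which have no limit at all; see Remark~\ref{rem:plus} for the configuration $\sigma\equiv1$.
\end{remark}

\begin{remark}
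Alternating the configurations of Theorem~\ref{thm:sharp}(ii) with typical samples of independent fair spins gives a sequence for which the mean-field profile converges and $X_\ga$ does not.
\end{remark}

\subsection{The equation on the continuous torus}\label{sec:conv}

We now drop the index $\ga$ when possible. Put $\CT(x)=\e^{-1}\tanh(\beta\e x)$, $F(x)=\e^{-2}(\CT(x)-x)$ and $\varkappa=\eps^3/\e^4=1+O(\e^{4/3})$. The identity
\begin{equation}\label{eq:S}
\eps^3\,dS(t,y)=\eps^3\e^{-2}\bigl(\CT(X)-S\bigr)(t,y)\,dt+M(dt,y)
\end{equation}
defines a martingale measure $M$ of finite variation.

The functions $\e X$ and $\e u$ have $k$-th spatial derivatives of order $\e^{-k}$, with deterministic constants. The same holds for smooth functions of them and, after normalisation, for the kernels obtained from $K$ below. Since $\eps/\e=O(\ga)$, Poisson summation shows that lattice sums of such functions equal the corresponding integrals up to $O(\e^\infty)$, together with all derivatives. These errors are smaller than all others in the paper, and we do not display them. In particular, after a change of $X$ and of $F(X)$ by $O(\e^\infty)$,
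\begin{equation}\label{eq:X}
dX=\bigl(L_\ga X+K*F(X)\bigr)dt+K*dM\qquad\text{on }\T .
\end{equation}
We write $Gf(t)=\int_0^tG_{t-s}*f(s)\,ds$ and $\CA f(t)=\e^{-2}\int_0^t\exp(-(t-s)/\e^2)f(s)\,ds$. Until Section~\ref{sec:proof} all times lie in $[0,1]$.

\section{The dynamical $\Phi^4_3$ model}\label{sec:phi}

Let $G^0$ be the heat kernel. Let $\varrho_\delta\ge0$ be an even, smooth, compactly supported spatial mollifier on the scale $\delta$. Define $C_\delta$ as in \eqref{eq:C} with $G^0*\varrho_\delta$ in place of $G$, and put $c_\delta=C_\delta(0)$ and $b_\delta=2\int_{[0,1]\times\T}G^0C_\delta^2$. Consider
\begin{equation}\label{eq:moll}
(\partial_t-\Delta)X_\delta=-\tfrac13X_\delta^3+(c_\delta-b_\delta+A)X_\delta+\sqrt2\,\varrho_\delta*\xi,\qquad X_\delta(0)=X^0 .
\end{equation}
We use the following known result. The local theory is in \cite{Hai,CC}, and the absence of explosion is proved in \cite{MW}.

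\begin{theorem}\label{thm:phi}
Let $-\frac23<\eta<-\frac12$ and $X^0\in\CC^\eta$. As $\delta\to0$, the processes $X_\delta$ converge in probability in $\CC^\eta$, locally uniformly in time. The limit is a continuous Markov process whose semigroup $\mathcal P_t$ preserves bounded continuous functions on $\CC^\eta$.
\end{theorem}

This limit is what we call the solution of \eqref{eq:phi}. Other conventions for the constants amount to a shift of $A$.

\section{The one-loop equation}\label{sec:loop}

We set
\[
\theta=\e^{-1}\tanh(\e u),\qquad V=\theta^2,\qquad g=-\theta(1-\e^2\theta^2),\qquad \n=\varkappa(1-\e^2U\theta).
\]
For $t\ge t'$ let $H(z,z')$ solve $\partial_tH=L_\ga H-K*(VH)$ with $H=K(x-x')$ at $t=t'$, and let $H=0$ for $t<t'$. We write $Hf(z)=\int H(z,z')f(z')dz'$. Since $0\le\e^2V\le1$, the comparison principle and Duhamel's formula give
\begin{equation}\label{eq:H}
0\le H(z,z')\le G(z-z'),\qquad G(z-z')-H(z,z')\le (K*G)(z-z')\int_{t'}^t\|V(s)\|_\infty ds .
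\end{equation}
With $d\om$ denoting the measure $dr\,\eps^3\sum_{y}$ on $[0,1]\times\T_\eps$, let
\[
Q(z,z')=2\int H(z,\om)H(z',\om)\,\n(\om)\,d\om,\qquad \m(z)=c-Q(z,z).
\]
Solving the equation for $\Sigma$ by Duhamel's formula gives $\varsigma=\e^2Q(z,z)$. Hence \eqref{eq:loop} becomes
\begin{equation}\label{eq:u}
\begin{gathered}
\e^2\partial_tU=-U+\CT_u,\qquad \CT_u=\e^{-1}\tanh\bigl(\e u+\e^3(c(u-\theta)+\m\theta)\bigr),\\
\partial_tu=L_\ga u+K*F_u,\qquad F_u=\e^{-2}(\CT_u-u).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:u}
For $t'\le t$ one has $|U|+|u|+|\m|\ls\rho^{-1}$, $|u(z)-u(z')|\ls|z-z'|\rho(t')^{-2}$ and
\begin{equation}\label{eq:QC}
|Q(z,z')-C(z-z')|+\int\bigl(G(z-\om)^2-H(z,\om)^2\bigr)d\om\ls\rho(t)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(t)=\|U(t)\|_\infty$, and suppose that $\rho f\le R$ on $[0,t]$ for some $R\ge1$. Then $V\ls R^2\rho^{-2}$ and $|\n-1|\ls\e R/\rho$. The function $C(z-z')$ is the integral of $2G(z-\om)G(z'-\om)$ over $r\in[t'-1,t']$, and negative $r$ contribute $O(\rho(t)^{-1})$. By \eqref{eq:H} and Lemma~\ref{lem:kernel}, the left-hand side of \eqref{eq:QC} is therefore at most a constant times
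\begin{equation}\label{eq:dom}
\frac1{\rho(t)}+\int_0^t\rho(t-r)^{-3}\Bigl(1\wedge\frac{R^2(t-r)}{\rho(r)^2}+\frac{\e R}{\rho(r)}\Bigr)dr\ls\frac R{\rho(t)}.
\end{equation}
In particular $|\m|\le C_0R/\rho$, with $C_0$ independent of $R$. We have $x-\tanh x\ge0.23x^3$ on $[0,1]$ and $c|u-\theta|\ls\e|u|^3$. So \eqref{eq:u} gives $f'\le-f^3/5+C_0Rf/\rho$ for the Dini derivatives. At a first time at which $\rho f=R$ we would have
\[
(\rho f)'\le R\rho^{-2}\bigl(\tfrac12-\tfrac15R^2+C_0R\rho\bigr),
\]
which is negative for large $R$. Since $\rho f\le1$ at time zero, the bounds on $U$, $u$, $\m$ and \eqref{eq:QC} follow.

Consequently
\begin{equation}\label{eq:Fu}
|F_u|\ls|u|^3+|u|/\rho\ls\rho^{-3}.
\end{equation}
The formula $u(t)=G_{t/2}*_\eps U(t/2)+\int_{t/2}^tG_{t-s}*F_u\,ds$ and Lemma~\ref{lem:kernel} give $|\nabla u|\ls\rho^{-2}$. The time increments are bounded by Duhamel's formula from time $t'$ and \eqref{eq:P}.
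\end{proof}

For a continuous function $u$ on $(0,1]\times\T$ with $|u|\ls t^{-1/2}$, let $H^u$ be the fundamental solution of $\partial_t-\Delta+u^2$. The limit of \eqref{eq:u} is the equation, on $t>0$,
\begin{equation}\label{eq:limit}
\begin{gathered}
\partial_tu=\Delta u-\tfrac13u^3+\m[u]\,u,\\
\m[u](z)=2\int_t^1\!\!\int_\T(G^0)^2+2\int_0^t\!\!\int_\T\bigl(G^0(z-z')^2-H^u(z,z')^2\bigr)dz'.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:limit}
Every sequence $u_\ga$ has a subsequence which converges locally uniformly on $(0,1]\times\T$. The limit $u$ is a mild solution of \eqref{eq:limit}. Along the subsequence $\m\to\m[u]$ locally uniformly, and $H\to H^u$ locally uniformly on $\{0<t'<t\}$. Two solutions $u,\tilde u=O(t^{-1/2})$ of \eqref{eq:limit} coincide if $\|(u-\tilde u)(t)\|_\infty\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Compactness follows from Lemma~\ref{lem:u}. The convergence of $H$ follows from that of $G$ and $V$ by the Dyson series. We now have $|\n-1|\ls\e^{4/3}+\e^2\rho^{-2}$, so by \eqref{eq:elem} we may replace $\n$ by $1$. Then $\m$ converges by dominated convergence, using the majorant in \eqref{eq:dom}. Hence $F_u\to-u^3/3+\m[u]u$.

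For uniqueness let $d(t)=\sup_{s\le t}\|(u-\tilde u)(s)\|_\infty$. Duhamel's formula gives
\[
|H^u-H^{\tilde u}|(z,z')\ls G^0(z-z')(\sqrt t-\sqrt{t'})\,d(t),
\]
and so $|\m[u]-\m[\tilde u]|\ls d(t)$. The cubic term is monotone and $|\m[u]|\ls t^{-1/2}$. The maximum principle thus yields $d(t)\ls\int_0^ts^{-1/2}d(s)ds$, whence $d=0$.
\end{proof}

\begin{lemma}\label{lem:good}
Under the assumptions of Theorem~\ref{thm:main}(iii) there are $\eta_0>-\frac23$ and $\kappa>0$ such that $|u_\ga|\ls\rho^{\eta_0}$ and $|u_\ga-P_tX_\ga(0)|\ls t^\kappa$, with constants depending on the bound in $\CC^{\bar\eta}$. Moreover, $u_\ga$ converges to the unique solution $u^{X^0}=O(t^{-1/2})$ of \eqref{eq:limit} with $\|u^{X^0}(t)-G^0_t*X^0\|_\infty\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Take $-\frac23<\eta_0<\bar\eta\wedge0$. We have $\|\Delta_jX_\ga(0)\|_\infty\ls\la^{\bar\eta}\wedge\e^{-1}(\la/\e)^n$ for every $n$, so \eqref{eq:P} gives $|P_tX_\ga(0)|\ls\rho^{\eta_0}$. As long as $|u_\ga-P_tX_\ga(0)|\le1$, the bound \eqref{eq:Fu} shows that this difference is $O(t^{1+3\eta_0/2}+t^{(1+\eta_0)/2})$. This proves the bounds on a fixed short time interval, and Lemma~\ref{lem:u} covers the remaining times. The last claim follows from Lemma~\ref{lem:limit}.
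\end{proof}

The three lemmas also hold for the mean-field profile, with $\m=0$.

\begin{remark}\label{rem:plus}
For $\sigma(0)\equiv1$ the profile is constant in space, and $(u_\ga^{-2})'\ls1+u_\ga^{-2}/\rho$. Every limit point therefore satisfies $u^{-2}\ls t$ and $(u^{-2})'=\frac23-2\m[u]u^{-2}$, so that $u=(3/2t)^{1/2}+O(1)$. The difference $d$ of two limit points obeys $|d|'\le-|d|/t+O(t^{-1/2})$ for small $t$, and hence $|d|\ls\sqrt t$. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:main}, the dynamics started from $\sigma\equiv1$ converges.
\end{remark}

\section{Wick calculus for the martingales}\label{sec:wick}

A flip at $\om$ gives $M$ an atom of size $J(\om)=-2\varkappa\e^4S(r-,y)$, so that $|J|=2\varkappa\e^3$. The compensator of the $k$-th powers of the jumps is $q_k\,d\om$, where $q_k=J^{k-2}q_2$. Explicitly,
\begin{equation}\label{eq:q}
q_2=2\varkappa\bigl(1-\e^2S\,\CT(X)\bigr),\qquad q_3=4\varkappa^2\e^4\bigl(\CT(X)-S\bigr),\qquad |q_k|\ls\e^{3(k-2)}.
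\end{equation}
For bounded deterministic $f$ let
\[
\mathcal E(f)=\exp\Bigl(M(f)-\sum_{k\ge2}\frac1{k!}\int f^kq_k\,d\om\Bigr),\qquad
I_n(f_1\otimes\dots\otimes f_n)=\partial_{s_1}\cdots\partial_{s_n}\mathcal E\Bigl(\sum_i s_if_i\Bigr)\Big|_{s=0}.
\]
The map $I_n$ is integration against a random finite signed measure, so it extends to all bounded measurable kernels.

Comparing $\prod_i\mathcal E(f_i)$ with $\mathcal E(\sum_if_i)$ gives the \emph{diagram formula}. A product $I_{n_1}(f_1)\cdots I_{n_l}(f_l)$ is a sum over all families of disjoint blocks of variables in which every block meets at least two factors. The variables in a block of size $k$ are set equal and integrated against $q_k\,d\om$, and $I$ is applied to the remaining variables. This identity holds pathwise.

Divide $[0,1]\times\T$ into cells of duration comparable to $\e^2$ and side comparable to $\e$. For a kernel $f$ let $f^*$ be the supremum of $|f|$ over the product of cells containing the argument. We set $\tn f=\|f^*\|_{L^2}$. Identifying two variables of $f$ increases this norm by a factor $O(\e^{-5/2})$ at most.

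\begin{lemma}\label{lem:wick}
For $n\ge1$ the variable $I_n(f)$ is centred, and $\|I_n(f)\|_p\ls\tn f$. If $|f(\om_1,\dots,\om_n)|\le\int\prod_i|z_i-\om_i|_\e^{-3}\,k(dz)$ for a positive measure $k$, then
\begin{equation}\label{eq:wick}
\tn f^2\ls\iint\prod_i|z_i-\bar z_i|_\e^{-1}\,k(dz)\,k(d\bar z).
\end{equation}
\end{lemma}

\begin{proof}
For predictable $h$ and $p\ge2$ we use the Burkholder--Davis--Gundy inequality in the form (see \cite{MR})
\[
\E\Bigl|\int h\,dM\Bigr|^p\ls\E\Bigl(\int h^2q_2\,d\om\Bigr)^{p/2}+\E\int|h|^p|J|^{p-2}q_2\,d\om .
\]
With $\bar h(\om)=\|h(\om)\|_p$ it gives $\|\int h\,dM\|_p\ls\|\bar h\|_{L^2}+\e^3\|\bar h\|_\infty\ls\tn{\bar h}$.

The process $\mathcal E(f1_{r\le t})$ is the Dol\'eans exponential of $\int J^{-1}(\exp(Jf)-1)dM$. Differentiating and extending by linearity, we get
\[
I_n(f)=\sum_{\emptyset\ne B\subset\{1,\dots,n\}}\int J(\om)^{|B|-1}I_{n-|B|}(f_{B,\om})\,M(d\om).
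\]
Here $f_{B,\om}$ is obtained by setting the variables in $B$ equal to $\om$ and restricting the others to earlier times. By induction, the term indexed by $B$ has norm at most a constant times $(\e^3\e^{-5/2})^{|B|-1}\tn f$.

Finally, $|z-\om|_\e^{-3}$ varies by a bounded factor on each cell, and $\int|z-\om|_\e^{-3}|\bar z-\om|_\e^{-3}d\om\ls|z-\bar z|_\e^{-1}$. This proves \eqref{eq:wick}.
\end{proof}

\begin{lemma}\label{lem:clt}
Suppose that $\E\int|q_2-2|\,d\om\to0$. Let $f_\ga$ be kernels on $([0,1]\times\T)^n$ such that the $f_\ga^*$ have a common majorant in $L^2$. Suppose that, for almost every $\om$, one has $f_\ga(\om_\ga)\to f(\om)$ whenever $\om_\ga\to\om$. Then $I_n(f_\ga)$ converges in law to the multiple Wiener integral of $f$ with respect to $\sqrt2\,\xi$. The convergence is joint for finitely many such kernels.
\end{lemma}

\begin{proof}
By the martingale central limit theorem \cite[Ch.~VIII]{JS}, $M$ converges to $\sqrt2\,\xi$ on continuous test functions. Also $q_k\to0$ for $k\ge3$. This proves the claim for a fixed finite sum $f'$ of tensor products of continuous functions. In general $\tn{f_\ga-f'}\to\|f-f'\|_{L^2}$ by dominated convergence. This limit can be made arbitrarily small, and Lemma~\ref{lem:wick} concludes the proof.
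\end{proof}

\section{Moment bounds for the stochastic terms}\label{sec:trees}

To record both the regularity of a field and its size near $t=0$, we set
\[
[f]_{\alpha,\eta}(t)=\sup_j\,t^{-\eta/2}(1+\sqrt t\,2^j)^\alpha\|\Delta_jf(t)\|_\infty .
\]
A random field is \emph{of type} $(\alpha,\eta)$ if $\|\Delta_jf(z)\|_p\ls t^{(\eta-\kappa)/2}(1+\sqrt t\,2^j)^{\kappa-\alpha}$ for every $\kappa>0$. By Bernstein's inequality, $[f]_{\alpha-\kappa,\eta-\kappa}$ is then bounded in $L^p(\Omega\times(0,1))$ for every $\kappa>0$. The bound $\|\Delta_jf\|_p\ls\la^\alpha$ with $\alpha\le0$ implies type $(\alpha,\alpha)$. We define
\[
W_n(z)=I_n\bigl(H(z,\cdot)^{\otimes n}\bigr),\qquad Z=W_1,\qquad W=W_2,\qquad Y=H\bigl(gW-\tfrac13W_3\bigr).
\]
Thus $dZ=(L_\ga Z-K*(VZ))dt+K*dM$ and $Z(0)=0$. We put $Z=0$ at negative times. By \eqref{eq:H}, Lemma~\ref{lem:kernel} and \eqref{eq:wick},
\begin{equation}\label{eq:basic}
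\|W_n\|_p\ls\e^{-n/2},\quad \|\Delta_jZ\|_p\ls\la^{-1/2},\quad \|\Delta_j(\m Z)\|_p\ls t^{-1/2}\la^{-1/2},\quad \|\Delta_jW\|_p\ls\la^{-1}.
\end{equation}

\subsection{The processes $Z$ and $Y$}

\begin{lemma}\label{lem:Z}
One has
\begin{equation}\label{eq:Zinc}
\|\Delta_jZ(z)-\Delta_jZ(z')\|_p\ls\la^{-1/2}\bigl(1\wedge|z-z'|_\e/\la\bigr).
\end{equation}
For $\eta<-\frac12$ the processes $Z$ are tight in $\mathcal D([0,1],\CC^\eta)$ as $\ga\to0$, uniformly in the initial state, and their limit points are continuous.
\end{lemma}

\begin{proof}
We may assume $\la\ge|z-z'|_\e$. Spatial increments are handled by Bernstein's inequality. The function $\varphi_\la*G_s$ is $O(\la^{-3})$ and has bounded integral. Lemma~\ref{lem:wick} therefore shows that $VZ(r)$, tested against a function bounded by $\varphi_\la$, has norm $O(\rho(r)^{-1}\la^{-3/2})$. In the identity
\[
Z(t)-Z(t')=(P_{t-t'}-1)Z(t')-\int_{t'}^tG_{t-r}*(VZ)(r)\,dr+\int_{t'}^tG_{t-r}*dM(r),
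\]
the $j$-th block of each term thus has norm $O(\la^{-3/2}|z-z'|_\e)$. This proves \eqref{eq:Zinc}.

Kolmogorov's chaining now gives uniform H\"older bounds in $\CC^\eta$ on the time grid $\e^2\mathbb Z$, for every $\eta<-\frac12$. On an interval between two grid points we integrate the equation for $Z$ and use Doob's inequality for $K*M$. The oscillation of $\Delta_jZ(\cdot,x)$ on this interval has norm $O(\la^{-1/2}(1\wedge\e/\la))$. So the oscillation in $\CC^\eta$ is of the order of a positive power of $\e$ in every $L^p$. A union bound over the $\e^{-2}$ intervals finishes the proof.
\end{proof}

\begin{lemma}\label{lem:Y}
We have $Y=G(gW)-\frac13GW_3-G(VY)$, and these three terms have types $(1,0)$, $(\frac12,0)$ and $(2,0)$. Moreover $\|Y(z)\|_p\ls1$ and, for $t'\le t$,
\begin{equation}\label{eq:Yinc}
\|Y(z)-Y(z')\|_p\ls\bigl(|z-z'|/\sqrt t\bigr)^{1/2}.
\end{equation}
If $|u|\ls t^{-1/3}$, then $\|Y(z)\|_p\ls t^{1/6}$.
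\end{lemma}

\begin{proof}
The function $|z|^{-n}$ lies in weak $L^{5/n}$. So \eqref{eq:wick} and the weak Young inequality give
\begin{equation}\label{eq:HLS}
\Bigl\|\int kW\Bigr\|_p\ls\|k\|_{L^{5/4}},\qquad \Bigl\|\int kW_3\Bigr\|_p\ls\|k\|_{L^{10/7}}.
\end{equation}
On the time interval $[0,s]$ these norms of $G$ are $O(s^{1/2})$ and $O(s^{1/4})$. Using $H\le G$ and $|g|\le|u|$, we obtain both bounds on $\|Y\|_p$, and also $\|G(gW)\|_p+\|GW_3\|_p\ls1$. With $\Delta_jG$ in place of $G$ we get
\[
\|\Delta_jG(gW)\|_p\ls1\wedge\la/\sqrt t,\qquad\|\Delta_jGW_3\|_p\ls\la^{1/2}.
\]

It follows that $D=G(VY)$ satisfies $\|D\|_p\ls1$. We have $D=K*\tilde D$ with $\tilde D=\CA(D+\e^2VY)$, and $\|\tilde D\|_p\ls1$. The formula $D(t)=G_{t/2}*\tilde D(t/2)+\int_{t/2}^tG_{t-s}*(VY)ds$ then gives $\|\Delta_jD\|_p\ls(1+t4^j)^{-1}$.

Summing the blocks yields \eqref{eq:Yinc} for $t=t'$. For $t/2\le t'\le t$ we use Duhamel's formula from time $t'$, together with \eqref{eq:P} and \eqref{eq:HLS}. For $t'<t/2$ the bound follows from $\|Y\|_p\ls1$.
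\end{proof}

By Kolmogorov's criterion, $t^{1/8}Y$ has bounded moments in $C^{1/5}$.

\subsection{The resonant products}\label{sec:res}

We need the products $G(hW_n)\circ W_m$ for
\[
(n,m,h)\in\{(3,1,1),\ (2,2,1),\ (2,2,g),\ (3,2,1)\}.
\]
Let $\ell=2^{-i}$, and let $\tilde\Delta_i$ be the kernel of $\Delta_{i-1}+\Delta_i+\Delta_{i+1}$. At the point $z_0=(t_0,x_0)$ such a product is the sum over $i$ of
\begin{equation}\label{eq:res}
\iint k_i\,h(z)W_n(z)W_m(z')\,dz\,dx',\qquad k_i=\Delta_iG(z_0-z)\,\tilde\Delta_i(x_0-x'),\quad z'=(t_0,x').
\end{equation}
By Lemma~\ref{lem:kernel}, $|k_i|\ls\ell^2\psi_\ell(z_0-z)\varphi_\ell(x_0-x')$. The \emph{Gaussian part} $\Theta^{n,m,h}$ of the product is obtained by replacing $W_n(z)W_m(z')$ with
\begin{equation}\label{eq:gauss}
\sum_{l=0}^m l!\binom nl\binom ml Q(z,z')^l\,I_{n+m-2l}\bigl(H(z,\cdot)^{\otimes(n-l)}\otimes H(z',\cdot)^{\otimes(m-l)}\bigr).
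\end{equation}
The error of this replacement is estimated in Lemma~\ref{lem:reserr}.

\begin{lemma}\label{lem:res}
The fields $\Theta^{3,1,1}$ and $\Theta^{2,2,1}-b$ are of type $(0,0)$. The field $\Theta^{2,2,g}-bg$ is of type $(0,-1)$, and $\Theta^{3,2,1}-3bZ$ is of type $(-\frac12,-\frac12)$.
\end{lemma}

\begin{proof}
Let $\mathsf h=1$ if $h=1$, and $\mathsf h=t_0^{-1/2}$ if $h=g$.

\emph{The terms with $l\le1$.} The $i$-th term has frequencies $O(2^i)$, so it contributes to the block $\Delta_j$ only if $\ell\ls\la$. We apply \eqref{eq:wick} and the bound $|Q(z,z')|\ls|z-z'|^{-1}$. For two base points $x_0,\bar x_0$ we must integrate
\[
|z-z'|^{-l}\,|\bar z-\bar z'|^{-l}\,|z-\bar z|^{l-n}\,|x'-\bar x'|^{l-m}
\]
against two copies of $|k_ih|$. For $l=0$ the integral factorises. For $l=1$ we first separate the first two factors from the last two by the Cauchy--Schwarz inequality. All resulting singularities have order at most $4$ in space-time or at most $2$ in space, so they are integrable. If $h=g$, all orders are at most $2$. In that case we integrate in space at fixed times and then use \eqref{eq:elem}. The result is
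\[
O\bigl(\mathsf h^2\ell^{4-2l}(\ell+|x_0-\bar x_0|)^{2l-n-m}\bigr)=O\bigl(\mathsf h^2\ell^{6-n-m}|x_0-\bar x_0|^{-2}\bigr).
\]
Averaging $x_0,\bar x_0$ against $\varphi_\la$, we find that the $j$-th block of the $i$-th term has norm $O(\mathsf h\,\ell^{3-(n+m)/2}\la^{-1})$. The sum over $\ell\ls\la$ is $O(\mathsf h\,\la^{2-(n+m)/2})$, as required.

\emph{The terms with $l=2$.} Let $B_i(z_0,z)=2\int k_iQ(z,z')^2dx'$. Let $B_i^0(z_0-z)$ be the same expression with $C$ in place of $Q$, and put $b_i=\int_{[0,1]\times\T}B_i^0$. Then $\sum_ib_i=b$, and \eqref{eq:QC} gives
\[
|B_i|+|B_i^0|\ls\psi_\ell(z_0-z),\qquad |B_i-B_i^0|\ls\ell\,t_0^{-1/2}\psi_\ell(z_0-z).
\]
For $n=2$ the renormalised $i$-th term is $\int B_ih\,dz-b_ih(z_0)$. By Lemma~\ref{lem:u} and \eqref{eq:elem} it is $O(\mathsf h(1\wedge\ell/\sqrt{t_0}))$, and the sum over $i$ is $O(\mathsf h\log(2/t_0))$.

For $n=3$ the renormalised term is $3\int B_iZ\,dz-3b_iZ(z_0)$. If $\ell\ge\sqrt{t_0}$, its $j$-th block has norm $O(\ell^{-1/2}+\la^{-1/2})$. If $\ell<\sqrt{t_0}$, replacing $B_i$ by $B_i^0$ costs $O(\ell^{1/2}t_0^{-1/2})$, by \eqref{eq:wick}. Convolution with $B_i^0$ commutes with $\Delta_j$, so \eqref{eq:Zinc} bounds what remains by $O(\la^{-1/2}(1\wedge\ell/\la))$. The sum over $i$ is at most a logarithm times $t_0^{-1/4}+\la^{-1/2}$.
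\end{proof}

The proof also shows that, for fixed $j$ and $t_0$, the series over $i$ converge in $L^p(\Omega)$ uniformly in $\ga$.

\section{A solution map}\label{sec:map}

This section is deterministic. Fix a small $\kappa>0$ and then a large $p$. Let $\|f\|_\CN$ be the $L^{100}$ norm in time of $[f]_{-3/4,-7/4}$. The \emph{data}
\[
\Xi=(A,u,g,V,\m,Z,W,\m Z,Y,\Theta_Z,\Theta_W,\Theta_Y,\mathfrak r)
\]
are measured by the sum $\|\Xi\|$ of the following quantities:
\begin{itemize}
\item $|A|$, $\|\mathfrak r\|_\CN$ and $\|t^{1/8}Y\|_{C^{1/8}}$;
\item the suprema in time of $[u]_{1-\kappa,-1-\kappa}$, $[g]_{1-\kappa,-1-\kappa}$, $t^{1+\kappa}\|V\|_\infty$ and $t^{1/2+\kappa}\|\m\|_\infty$;
\item the $L^p$ norms in time of $\|Z\|_{\CC^{-1/2-\kappa}}$ and $\|W\|_{\CC^{-1-\kappa}}$;
\item the $L^p$ norms in time of $[\,\cdot\,]_{\alpha-\kappa,\eta-\kappa}$, where $(\alpha,\eta)$ is $(\frac12,0)$ for $Y$, $(0,-\frac12)$ for $\Theta_Z$ and $\Theta_W$, and $(-\frac12,-\frac32)$ for $\m Z$ and $\Theta_Y$.
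\end{itemize}
In the application,
\begin{equation}\label{eq:Theta}
\Theta_Z=Y\circ Z,\qquad \Theta_W=GW\circ W-b,\qquad \Theta_Y=Y\circ W-b(g-Z).
\end{equation}
We recall from \cite[Lem.~2.4]{GIP} that $\mathsf R(f,f',f'')=(f\prec f')\circ f''-f(f'\circ f'')$ extends continuously from $\CC^\alpha\times\CC^{\alpha'}\times\CC^{\alpha''}$ to $\CC^{\alpha+\alpha'+\alpha''}$, if $0<\alpha<1$ and $\alpha'+\alpha''<0<\alpha+\alpha'+\alpha''$. As in \cite{MW}, we interpret
\begin{align*}
ZY&=Z\prec Y+Z\succ Y+\Theta_Z,\\
ZY^2&=Z\prec Y^2+Z\succ Y^2+Z\circ(Y\circ Y)+2Y\Theta_Z+2\mathsf R(Y,Y,Z).
\end{align*}
For a pair $(w,w^\sharp)$ we set $v=Y+w$ and
\begin{align*}
\mathsf{Com}&=\bigl(G(v\prec W)-v\prec GW\bigr)\circ W+\mathsf R(v,GW,W),\\
\mathsf N&=-v\succ W-\Theta_Y-w^\sharp\circ W+v\Theta_W+\mathsf{Com}\\
&\qquad+2gZv+gv^2-Zv^2-\tfrac13v^3+\m Z+\m v+A(u+Z+v)+\mathfrak r .
\end{align*}
With $H$ extended to distributions by $Hf=Gf-H(V\,Gf)$, the fixed point problem is
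\begin{equation}\label{eq:fix}
w=H(\mathsf N-v\prec W),\qquad w^\sharp=G\bigl(\mathsf N-V\,H(\mathsf N-v\prec W)\bigr).
\end{equation}
We allow $\ga=0$, in which case $G=G^0$ and $H=H^u$. We require $w(0)=0$, and on $[0,T]$ we use the norm
\[
\|(w,w^\sharp)\|_T=\|w\|_{C^{1/8}}+\sup_{t\le T}\bigl([w]_{3/4,1/8}+[w^\sharp]_{9/8,1/8}\bigr).
\]

\begin{proposition}\label{prop:map}
There is a constant $k$ such that, for $T\le T_*(\Xi):=(2+\|\Xi\|)^{-k}$, the right-hand side of \eqref{eq:fix} is a contraction from the unit ball into the ball of radius $\frac12$. If $\Xi_n\to\Xi$ and $\ga_n\to0$, with $\ga_n=0$ allowed, then the fixed points converge on $[0,T]$ for every $T<T_*(\Xi)$.
\end{proposition}

\begin{proof}
We say that $f$ has exponents $(\alpha,\eta)$ if $[f]_{\alpha,\eta}$ is controlled in a high $L^p$ norm in time, up to losses of order $\kappa$ in $\alpha$ and $\eta$.

\emph{Products.} Let $f$ and $f'$ have exponents $(\alpha,\eta)$ and $(\alpha',\eta')$. There are $O(\log(2/t))$ blocks with $\sqrt t\,2^j\le1$, and the other block sums are geometric. Hence $f\prec f'$ has exponents $(\alpha\wedge0+\alpha',\eta+\eta')$. If $\alpha+\alpha'>0$, then $f\circ f'$ has exponents $(\alpha+\alpha',\eta+\eta')$. Moreover $\mathsf R(Y,Y,Z)$ has exponents $(0,-1)$. Inspecting the terms, we see that all of $\mathsf N$ except $\mathsf{Com}$ and $\mathfrak r$ has exponents at least $(-\frac12,-\frac32)$. The paraproduct $v\prec W$ has exponents $(-1,-1)$.

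\emph{The commutator.} For $t'\le t$ we have $|v(z)-v(z')|\ls t'^{-1/4}|z-z'|^{1/8}$. The same holds for $v_j=\sum_{i<j-1}\Delta_iv$. The difference $G(v\prec W)-v\prec GW$ is the sum over $j$ of
\[
\int\tilde G_j(z-z')\bigl(v_j(z')-v_j(z)\bigr)\Delta_jW(z')\,dz',
\]
where $\tilde G_j$ is a sum of boundedly many blocks of $G$ with indices close to $j$. This term has frequencies of order $2^j$. By \eqref{eq:Gj}, H\"older's inequality and \eqref{eq:elem}, it is $O(t^{-1/4}\la^{9/8-\kappa-2/p})$. Its resonant product with $W$ is therefore well defined. Also $GW$ is bounded in $\CC^{1-2\kappa}$. Hence $\mathsf{Com}$ has exponents $(0,-\frac12)$. Altogether $\mathsf N$ is a continuous polynomial in $(\Xi,w,w^\sharp)$ with values in $\CN$.

\emph{Integration.} Let $-\frac54\le\alpha\le0$ and $-\frac95\le\eta\le0$. We claim that
\begin{equation}\label{eq:schauder}
\sup_t\,[Gf]_{\alpha+2-\frac1{50},\,\eta+2-\frac1{50}}+\|Gf\|_{C^{1/7}}\ls\bigl\|[f]_{\alpha,\eta}\bigr\|_{L^{100}}.
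\end{equation}
The first bound is H\"older's inequality applied to
\[
\|\Delta_jGf(t)\|_\infty\ls\int_0^t(1+(t-s)4^j)^{-2}s^{\eta/2}(1+\sqrt s\,2^j)^{-\alpha}[f]_{\alpha,\eta}(s)\,ds .
\]
It implies that $Gf$ is bounded in $\CC^{1/7}$. For time increments we write $Gf(t)-Gf(t')=(P_{t-t'}-1)Gf(t')+\int_{t'}^tG_{t-s}*f\,ds$ and use \eqref{eq:P}. The last integrand is at most a constant times
\[
s^{-9/10}\Bigl(\log\frac2{t-s}+\Bigl(\frac s{t-s}\Bigr)^{5/8}\Bigr)[f]_{\alpha,\eta}(s),
\]
and H\"older's inequality proves \eqref{eq:schauder}.

Let $f=\mathsf N-v\prec W$. By \eqref{eq:schauder}, $|Gf|\ls t^{0.11}$. Since $0\le H\le G$, it follows that $|V\,Hf|\ls t^{-9/10}$. Now $Hf=G(f-V\,Hf)$, so \eqref{eq:schauder} bounds both right-hand sides of \eqref{eq:fix}. All exponents obtained are strictly better than those in $\|\cdot\|_T$, which yields a positive power of $T$. The constants are polynomial in $\|\Xi\|$, and the first claim follows.

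\emph{Continuity.} Each bound involving $G$ leaves room in the regularity exponent, and each block of $G$ converges by Lemma~\ref{lem:kernel}. So the corresponding operators converge in norm as $\ga\to0$. The operator $H$ is applied only to functions of order $t^{-9/10}$. On these it converges uniformly, by Lemma~\ref{lem:limit} and the bound $H\le G$. The contractions thus converge uniformly on the unit ball, and so do their fixed points.
\end{proof}

\section{The equation for the remainder}\label{sec:rem}

We return to the spin system and set
\[
w=X-u-Z-Y,\qquad v=Y+w,\qquad w^\sharp=w+G(v\prec W),
\]
\[
\tau=\sup\{T\le1:\|(w,w^\sharp)\|_T\le1\}.
\]
For fixed $\ga$ the functions $w$ and $w^\sharp$ are smooth in space, Lipschitz in time and zero at $t=0$. Their norm is therefore continuous in $T$ and vanishes as $T\to0$.

Fix a small $\nu>0$. We write $f=\CO(h)$ if $\|f(z)1_{t\le\tau}\|_p\ls\e^{-k\nu}h(z)$ for an absolute constant $k$. Each such estimate will be used together with a gain of at least $\e^{1/16}$, so the loss is harmless. With $\Psi=Z+v$ and $\bar v=u+v$ we have
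\[
v=\CO(1),\qquad\Psi=\CO(\e^{-1/2}),\qquad\bar v=\CO(\rho^{-1}),\qquad X=u+\Psi=Z+\bar v=\CO(\e^{-1/2}\rho^{-1/2}).
\]

\subsection{Controlling the cumulants}

Let $\chi_\nu$ be an even Schwartz kernel on the scale $\e^{1+\nu}$, rescaled from a function whose Fourier transform has compact support and equals one near the origin. Put $\bar S=\chi_\nu*_\eps S$ and $\bar U=\chi_\nu*_\eps U$. If $f$ is smooth on a scale $\e^{1+\nu'}$ with $\nu'<\nu$, then $\chi_\nu*f=f+O(\e^\infty)$. A lattice sum of $fS$ can then be replaced by the integral of $f\bar S$, and likewise for $U$. This device comes from \cite{GMW}.

By \eqref{eq:S} and \eqref{eq:u}, $\bar S-\bar U=\zeta+\CA(\CT(X)-\CT_u)$, where
\[
\zeta(z)=\int_{r\le t}\exp(-(t-r)/\e^2)\,\chi_\nu(x-y)\,M(d\om).
\]
We have $\CT_u=\theta+O(\e^2\rho^{-2})$ and $|\CT(X)-\theta-\Psi|\ls\e|X|+\e^2(u^2+\Psi^2)|\Psi|$. Hence, with $Z'=\zeta+\CA Z$,
\begin{equation}\label{eq:ST}
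\CT(X)=\theta+Z+v+\CO(\e^{1/2}/\rho),\qquad \bar S=\bar U+Z'+\CA v+\CO(\e^{1/2}/\rho).
\end{equation}
The variables $Z(z)$ and $Z'(z)$ are of the form $I_1(f)$. Their kernels vanish for $r>t$, are smooth in $y$ on the scale $\e^{1+\nu}$, and satisfy $|f|\ls\e^{-3\nu}|z-\om|_\e^{-3}$.

\begin{lemma}\label{lem:cum}
Consider a product of Wick products of such variables, of total degree $n$, and let $s$ be the earliest of their times. In the diagram formula, drop all blocks of size at least three and replace $q_2$ by $2\n$. The error is $\CO(\e^{1-n/2}\rho(s)^{-1/2})$.
\end{lemma}

\begin{proof}
We use \eqref{eq:ST} with $2\nu$ in place of $\nu$, so that the spins in \eqref{eq:q} can be replaced by their averages. It gives $\bar S\CT(X)-\bar U\theta=\CO(\e^{-1}\rho^{-1/2})$ and $\CT(X)-\bar S=\CO(\e^{-1/2}\rho^{-1/2})$. By \eqref{eq:elem},
\begin{equation}\label{eq:cum}
\int f_1f_2\,(q_2-2\n)\,d\om=\CO(\rho(s)^{-1/2}),\qquad\int f_1f_2f_3\,q_3\,d\om=\CO(\e^{-1/2}\rho(s)^{-1/2}).
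\end{equation}
Every block of any size is $\CO(\e^{-1})$ by \eqref{eq:q}. A Wick product of degree $l$ is $\CO(\e^{-l/2})$ by Lemma~\ref{lem:wick}. H\"older's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:reserr}
The products of Section~\ref{sec:res} differ from their Gaussian parts by $\CO(\e^{1/16}t^{-1/4})$ if $h=1$, and by $\CO(\e^{1/16}t^{-3/4})$ if $h=g$.
\end{lemma}

\begin{proof}
Consider the term \eqref{eq:res}, and recall the weight $\mathsf h$. If $\ell\le\e^{7/8}$, then Lemma~\ref{lem:cum} and \eqref{eq:elem} bound the error by $\CO(\mathsf h\,t_0^{-1/4}\ell^2\e^{-3/2})$. These bounds sum to $\CO(\mathsf h\,t_0^{-1/4}\e^{1/4})$.

If $\ell>\e^{7/8}$, we write the term as $I_n(f)I_m(f')$. By \eqref{eq:wick}, $\tn f\ls\mathsf h\,\ell^{2-n/2}$ and $\tn{f'}\ls\ell^{-m/2}$. In each diagram we apply Lemma~\ref{lem:wick} to the free variables and the Cauchy--Schwarz inequality to the contracted ones. This bounds the diagram by $\tn f\,\tn{f'}$, times a factor $\e^{3(k-2)}\e^{-5(k-2)/2}$ for each block of size $k$. A block of size at least three thus gains $\e^{1/2}$.

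For pairs we use $|q_2-2\n|\ls\e(|X|+|u|)=\CO(\e^{1/2}\rho^{-1/2})$, and we put the weight $\rho^{-1/2}$ on $f'$. This multiplies the bound on $\tn{f'}$ by $t_0^{-1/4}$. Indeed, for points $z',\bar z'$ at time $t_0$, splitting at $r=t_0/2$ gives
\[
\int|z'-\om|_\e^{-3}|\bar z'-\om|_\e^{-3}\rho(r)^{-1}d\om\ls t_0^{-1/2}|z'-\bar z'|^{-1}.
\]
The error is therefore $\CO(\mathsf h\,t_0^{-1/4}(\e/\ell)^{1/2})$, and these bounds sum to $\CO(\mathsf h\,t_0^{-1/4}\e^{1/16})$.
\end{proof}

\subsection{The non-linearity and the constant $a_\ga$}

We call $f$ \emph{negligible}, and write $f\equiv0$, if all moments of $\|f1_{t\le\tau}\|_\CN$ tend to zero uniformly in the initial state. We use three criteria. Each of them tolerates a factor $\e^{-k\nu}$.
\begin{enumerate}
\item[(N1)] A field which is $\CO(\e^\alpha\rho^{-\alpha'})$, with $\alpha\ge\frac18$ and $\alpha'\le\alpha+\frac32$, is negligible. Indeed, it is $\CO(\e^{1/8}\rho^{-13/8})$.
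\item[(N2)] Let $\Pi$ be a Wick product of $l\ge2$ translates of $Z$ and $Z'$. By \eqref{eq:wick}, $\e^{l/2}\Delta_j\Pi=\CO(1\wedge\e/\la)$. So $\e^{(l-1)/2}\Pi$ is $\e^{1/6}$ times a field of type $(-\frac23,-\frac23)$, and $\e^{l/2}\Pi$ is $\e^{1/4}$ times a field of type $(-\frac14,-\frac14)$. Before time $\tau$ the field $\bar v$ is of type $(\frac12,-1)$. Hence $\e^{(l-1)/2}\Pi\equiv0$ and $\e^{l/2}\bar v\,\Pi\equiv0$, uniformly in the translations.
\item[(N3)] Let $L$ be the translate of $Z$ or of $Z'$ by a vector $z_1$. Then $\Delta_j(L-Z)=\CO(|z_1|_\e^{1/6}\la^{-2/3})$. This follows from \eqref{eq:Zinc} and from the bound $\Delta_j\zeta=\CO(\la^{-1/2}(1\wedge\e/\la))$, which is given by Lemma~\ref{lem:wick}. So the integral of $L-Z$ against a function of $z_1$ of order $\e\,G(z_1)^2$ is negligible.
\end{enumerate}

\begin{proposition}\label{prop:rem}
There is a bounded choice of $a_\ga$, independent of the initial state and of $A$, for which
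\begin{equation}\label{eq:expansion}
\begin{aligned}
F(X)-F_u\equiv{}&-V\Psi+gW-\tfrac13W_3-Wv-b(Z+v-g)\\
&+2gZv+gv^2-Zv^2-\tfrac13v^3+\m(Z+v)+A_\ga X .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Taylor expansion.} Write $c_u=Q(z,z)$. For any bounded $a_\ga$ we have $\mu-c=O(|\log\e|)$. Expanding both hyperbolic tangents at $\e u$ gives
\[
F(u)-F_u=(\mu-c)u-gc_u+\CO(\e^2\rho^{-3}).
\]
Since $\tanh x=x-x^3/3+2x^5/15+\dots$ is odd with bounded derivatives, and $\beta^3=1+3\e^2c+\CO(\e^2)$, we have
\begin{align*}
F'(u)&=\mu-V+\CO(\e\rho^{-2}),& \tfrac12F''(u)&=g-3\e^2cu+\CO(\e^2\rho^{-1}+\e^3\rho^{-3}),\\
\tfrac16F'''(u)&=-\tfrac13-\e^2c+\CO(\e^2\rho^{-2}),& \tfrac1{24}F^{(4)}(u)&=\tfrac23\e^2u+\CO(\e^3\rho^{-1}+\e^4\rho^{-3}),\\
\tfrac1{120}F^{(5)}(u)&=\tfrac2{15}\e^2+\CO(\e^3+\e^4\rho^{-2}),& |F^{(6)}(x)|&\ls\e^4|x| .
\end{align*}
We multiply by powers of $\Psi=\CO(\e^{-1/2})$ and use (N1). This yields
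\[
F(X)-F_u\equiv-V\Psi+(\mu-c)X+c\Psi+g(\Psi^2-c_u)-\tfrac13\Psi^3+E,
\]
where
\[
E=-\e^2c\,(Z^3+3\bar vZ^2)+\tfrac2{15}\e^2(Z^5+5\bar vZ^4).
\]
The diagram formula gives $Z^2=W+c_u+R_2$ and $Z^3=W_3+3(c_u+R_2)Z+R_3$, where
\[
R_2=\int H(z,\om)^2(q_2-2\n)\,d\om,\qquad R_3=\int H(z,\om)^3q_3\,d\om .
\]
Since $g+u=O(\e^2\rho^{-3})$, the fields $b(g+u)$ and $R_2(g+u)$ are negligible by \eqref{eq:cum} and (N1). After substitution, \eqref{eq:expansion} reduces to
\begin{equation}\label{eq:goal}
E-R_2X-\tfrac13R_3\equiv a_\ga X .
\end{equation}

\emph{Step 2: the term $E$.} By Lemma~\ref{lem:cum} and the bound on $\m$,
\[
Z^n=\sum_l\frac{n!\,c^l}{2^l\,l!\,(n-2l)!}\,W_{n-2l}+\CO(\e^{1-n/2}/\rho).
\]
By (N1) and (N2), only the terms with $W_0=1$ and $W_1=Z$ contribute to $E$. Thus $E\equiv(-3+2)\e^2c^2X=-\e^2c^2X$.

\emph{Step 3: the term $R_2X$.} We have
\[
-R_2X=2\varkappa\e^2X(z)\int H(z,z')^2\bigl(\bar S\CT(X)-\bar U\theta\bigr)(z')\,dz'.
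\]
Put $(L_1,L_2,L_3)=(Z(z),Z(z'),Z'(z'))$. By \eqref{eq:ST}, at the point $z'$,
\[
\bar S\CT(X)-\bar U\theta=L_2L_3+L_3(\theta+v)+L_2(\bar U+\CA v)+\CO(\rho(t')^{-3/2}).
\]
Equation \eqref{eq:u} and Lemma~\ref{lem:u} show that $\theta$ and $\bar U$ equal $u+O(\e\rho^{-2})$. We also use Lemma~\ref{lem:u} for the increments of $u$, \eqref{eq:Yinc} for those of $Y$, and the definition of $\tau$ for those of $w$. This gives
\begin{equation}\label{eq:freeze}
|(\theta+v)(z')-\bar v(z)|+|(\bar U+\CA v)(z')-\bar v(z)|=\CO\bigl(|z-z'|_\e^{1/8}\rho(t')^{-9/8}\bigr).
\end{equation}
The integral of the right-hand side against $\e\,G(z-z')^2$ is $\CO(\e^{1/8}\rho^{-9/8})$. Since $X=\CO(\e^{-1/2}\rho^{-1/2})$, all errors so far are covered by (N1). So are the terms quadratic in $\bar v$ and, by \eqref{eq:QC}, the replacement of $H$ by $G$. We obtain
\[
-R_2X\equiv2\varkappa\e^2\int_{t'>0}G(z-z')^2\Bigl(L_1L_2L_3+\bar v(z)\sum_{k<l}L_kL_l\Bigr)dz'.
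\]

We apply Lemma~\ref{lem:cum} to the integrand. If $f_k$ is the kernel of $L_k$, then
\[
2\int f_kf_l\,\n\,d\om=C_{kl}(z-z')+O(\rho(t')^{-1}).
\]
Here $C_{kl}$ is defined by replacing $H$ with $G$ and $\n$ with $1$, and by letting each time integral run over an interval of length one. For $Z$ and $\CA Z$ this estimate follows from \eqref{eq:QC}. For $\zeta$ it follows from \eqref{eq:H}, because the kernel of $\zeta$ has mass $O(\e^2)$ and decays exponentially on the time scale $\e^2$. The functions $C_{kl}$ are $O(\e^{-1})$ and do not depend on the initial state or on $\beta$.

The Wick products of degree two and three are negligible by (N2). In the terms of degree one, (N3) replaces $L_k$ by $Z(z)$. Extending the integral to $t'\in[t-1,t]$ costs $\CO(\e^{1/2}\rho^{-3/2})$. Hence
\[
-R_2X\equiv a'_\ga X,\qquad a'_\ga=2\varkappa\e^2\int_{[0,1]\times\T}G^2\,(C_{12}+C_{13}+C_{23})=O(1).
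\]

\emph{Step 4: the term $R_3$.} By \eqref{eq:q}, $R_3=4\varkappa^2\e^4\int H(z,z')^3(\CT(X)-\bar S)(z')dz'$, and $\e^4H^3\ls\e G^2$. Using \eqref{eq:ST}, \eqref{eq:freeze} and \eqref{eq:QC} as in Step 3, we get
\[
R_3\equiv4\varkappa^2\e^4\int G(z-z')^3(L_2-L_3)\,dz'.
\]
This is negligible by (N3). Thus \eqref{eq:goal} holds with $a_\ga=a'_\ga-\e^2c^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Uniform bounds}

Let $\Xi_\ga$ be the data built from the spin system. For $t\le\tau$ we define $\Theta_Z,\Theta_W,\Theta_Y$ by \eqref{eq:Theta}, and we let $\mathfrak r$ be the difference of the two sides of \eqref{eq:expansion}. After splitting $Y$ as in Lemma~\ref{lem:Y}, the fields \eqref{eq:Theta} consist of the four products of Section~\ref{sec:res} and of the classically defined products $G(gW)\circ Z$, $G(VY)\circ Z$ and $G(VY)\circ W$. For $t>\tau$ we replace the four products by their Gaussian parts and set $\mathfrak r=0$.

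By Sections~\ref{sec:trees} and~\ref{sec:rem}, all moments of $\|\Xi_\ga\|$ are bounded uniformly in $\ga$ and in the initial state. We subtract the equations for $u$, $Z$ and $Y$ from \eqref{eq:X} and use \eqref{eq:expansion}, together with the identity
\[
-Wv-b(Z+v-g)=-v\prec W-v\succ W-\Theta_Y-w^\sharp\circ W+v\Theta_W+\mathsf{Com}.
\]
This shows that $(w,w^\sharp)$ solves \eqref{eq:fix} on $[0,\tau]$. If $\tau<T_*(\Xi_\ga)$, Proposition~\ref{prop:map} would give $\|(w,w^\sharp)\|_\tau\le\frac12$, which is impossible. Hence $\tau\ge T_*(\Xi_\ga)$, and
\begin{equation}\label{eq:tau}
\PP(\tau<t)\le\PP(T_*(\Xi_\ga)<t)\ls t^p,\qquad\text{while}\quad|X-u-Z-Y|\le t^{1/16}\quad\text{for }t\le\tau .
\end{equation}

These bounds do not depend on the initial state, so the process may be restarted at any time. Restarting at $t-s$, for $s\le t\wedge1$, gives $\PP(\|X_\ga(t)\|_{\CC^\eta}>C_1s^{-1/2})\ls s^p$ for a suitable constant $C_1$. This proves the moment bound in (i).

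To prove tightness, cover a compact subset of $(0,\infty)$ by $O(1/s)$ intervals of length $s$, and restart at distance $s$ before each of them. Outside an event of probability $O(s)$, the process is of the form $u+Z+Y+w$ with $\|w\|_{C^{1/8}}\le1$ on all these intervals. Lemmas~\ref{lem:u}, \ref{lem:Z} and~\ref{lem:Y} now give tightness and the continuity of the limit points.

Finally, restarting at $t-\e$ gives $\E|q_2(t,y)-2|\ls\e^{1/2}$ for $t\ge\e$. So the first assumption of Lemma~\ref{lem:clt} always holds.

\subsection{Convergence on a short time interval}

\begin{proposition}\label{prop:local}
Let $u_\ga\to u$. There are a random time $T_*$, with $\PP(T_*\le t)\ls t^p$ uniformly in $u$, and a process $X^u$ on $(0,T_*)$, whose joint law depends only on $u$ and $A$. In a suitable coupling, $X_\ga\to X^u$ in $\CC^\eta$ locally uniformly on $(0,T_*)$, almost surely. In the setting of Theorem~\ref{thm:main}(iii), the convergence is locally uniform on $[0,T_*)$, and $X^u$ is the solution of \eqref{eq:phi} with initial state $X^0$.
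\end{proposition}

\begin{proof}
Consider the value at a fixed point of $Y$, or of a block of one of the fields $Z$, $\m Z$, $W$, $G(gW)$, $GW_3$, or of the $i$-th term of a Gaussian part. Each is a finite sum of variables $I_n(f_\ga)$. The bounds of Section~\ref{sec:trees} with $\e=0$ provide a common $L^2$ majorant for $f_\ga^*$. The kernels $f_\ga$ are integrals of products of $H$, $Q$, $\Delta_iG$, $g$ and $\m$, and these factors converge almost everywhere by Lemmas~\ref{lem:limit} and~\ref{lem:kernel}. At arguments with distinct times the singularities of the integrands are separated, and the integrands are uniformly integrable. So Lemma~\ref{lem:clt} applies. The finite-dimensional distributions converge, and their limits are defined in terms of $u$ and $\xi$ alone.

Convergence of the finite-dimensional distributions, together with bounded moments, implies convergence in law in $L^p(dz)$ \cite{CK}. This handles finitely many blocks away from $t=0$. High frequencies, small times and the tails of the series over $i$ contribute uniformly little, because the types leave room in all exponents. The field $t^{1/8}Y$ is tight in $C^{1/8}$, and the errors of Section~\ref{sec:rem} vanish. Hence $\Xi_\ga$ converges in law to data $\Xi$ with $\mathfrak r=0$, jointly with $Z$ in $\mathcal D([0,1],\CC^\eta)$. By Skorokhod's representation and Proposition~\ref{prop:map}, the first claim holds with $T_*=T_*(\Xi)$ and $X^u=u+Z+Y+w$.

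In the setting of (iii), Lemma~\ref{lem:good} shows that $u_\ga$ converges in $\CC^\eta$ uniformly on $[0,1]$. Moreover $\|Y\|_p\ls t^{1/6}$, and together with \eqref{eq:Yinc} this makes $Y$ tight in the uniform norm. So the convergence extends to $t=0$.

To identify the limit, we expand \eqref{eq:moll} around the same function $u$. We take $G=G^0$, $g=-u$, $V=u^2$ and $Z_\delta=H^u(\sqrt2\,\varrho_\delta*\xi)$, with the Gaussian Wick powers and the constant $b_\delta$. We put $\m_\delta=c_\delta-\E Z_\delta^2$. The proofs of \eqref{eq:QC} and of the bounds of Section~\ref{sec:trees} apply with $\e=0$, uniformly in $\delta$, and $\m_\delta\to\m[u]$. Now \eqref{eq:gauss} is exact, and \eqref{eq:expansion} is an algebraic identity with the error $\mathfrak r=(\m_\delta-\m[u])u$. This error is $O(t^{-5/6})$ by Lemma~\ref{lem:good}, so it tends to zero in $\CN$. The data $\Xi_\delta$ therefore converge to the same $\Xi$. If $w_\delta$ is the corresponding fixed point, then $u+Z_\delta+Y_\delta+w_\delta$ is the mild solution of \eqref{eq:moll}. Proposition~\ref{prop:map} gives $X_\delta\to X^u$ before time $T_*$, and we conclude by Theorem~\ref{thm:phi}.
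\end{proof}

\subsection{Convergence for all times}

Let $X$ be a limit point of $X_\ga$, and let $t>0$. By Skorokhod's representation we may assume that $X_\ga(t)$ converges almost surely in $\CC^{-3/5}$. We apply the last part of Proposition~\ref{prop:local} to the process restarted at time $t$. For a bounded continuous function $\Phi$ on $\CC^{-3/5}$ and a bounded continuous functional $\Gamma$ of the path up to time $t$, we obtain
\[
\bigl|\E\bigl[\Gamma\,\bigl(\Phi(X(t+s))-\mathcal P_s\Phi(X(t))\bigr)\bigr]\bigr|\ls s^2\|\Gamma\|_\infty\|\Phi\|_\infty .
\]
We divide a given time interval into steps of length $s$, sum this estimate with the functions $\mathcal P_{ks}\Phi$, and let $s\to0$. This shows that $X$ is Markov with semigroup $\mathcal P$, and completes the proof of (i).

Assume (c). By Proposition~\ref{prop:local}, the laws at time $t$ of any two limit points are at total variation distance $O(t)$. By the Markov property, so are their laws on $[t,\infty)$. Letting $t\to0$ proves (a), and shows that the limit law depends only on $u$. The same argument, with Lemma~\ref{lem:good} and the last part of Proposition~\ref{prop:local}, proves (iii).

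The moment bound shows that (a) implies (b). Finally, $Z$ and $Y$ are centred. By \eqref{eq:tau} and the moment bound, for every smooth test function $\phi$,
\[
|\langle\E X_\ga(t)-u_\ga(t),\phi\rangle|\ls t^{1/16}\|\phi\|_{L^1}+t^p\|\phi\|_{W^{1,\infty}} .
\]
Suppose that two limits $u,\tilde u$ of one-loop profiles correspond to the same limit of $\E X_\ga$. We take for $\phi$ a bump of mass one on the scale $t^2$ and use the Lipschitz bound of Lemma~\ref{lem:u}. This gives $\|(u-\tilde u)(t)\|_\infty\ls t^{1/16}$, and so $u=\tilde u$ by Lemma~\ref{lem:limit}. Hence (b) implies (c), and the limit law determines $u$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $f$ be smooth, and take independent spins with means $\e f(y)$. The $j$-th block of $X_\ga(0)-K*f$ then has norm $O(\e(\la\vee\e)^{-3/2})$. So there are deterministic configurations with $X_\ga(0)\to f$ in $\CC^{-3/5}$. By Lemma~\ref{lem:good}, their one-loop profiles converge to $u^f$, and their mean-field profiles converge to the solution of
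\begin{equation}\label{eq:mf}
\partial_t\bar u=\Delta\bar u-\tfrac13\bar u^3
\end{equation}
with initial value $f$. By Theorem~\ref{thm:main} and a diagonal argument, it suffices to find smooth $f_n$ which have the property in question and satisfy $u^{f_n}\to u^d$ for a constant $d\ne0$. The functions $u^f$ obey the bounds of Lemma~\ref{lem:u} uniformly in $f$. As in Lemma~\ref{lem:limit}, they form a precompact family whose limit points solve \eqref{eq:limit}.

We write $\langle\cdot\rangle$ for the spatial mean, and set $\mathsf p(x)=\cos\pi x_1+\cos2\pi x_1$, $\mathsf p_t=G^0_t*\mathsf p$ and $\Lambda=6\pi^2$. Then $\langle\mathsf p_t^3\rangle=\frac34\exp(-\Lambda t)$.

\subsection{The exponent $-\frac23$}

Fix a smooth $f$ and $\alpha>0$, and let $f_n=f+\alpha n^{2/3}\mathsf p(n\,\cdot)$. We insert $G^0_t*f_n=G^0_t*f+\alpha n^{2/3}\mathsf p_{n^2t}(n\,\cdot)$ in Duhamel's formula for \eqref{eq:limit} and use $|\m|\ls t^{-1/2}$. A continuity argument shows that $u^{f_n}-G^0_t*f_n$ is bounded on a short time interval, uniformly in $n$. All terms of the non-linearity then contribute $o(1)+O(\sqrt t)$ as $n\to\infty$, except for the cube of the oscillating part. For $t>0$ its contribution converges uniformly to $-\frac13\alpha^3\int_0^\infty\langle\mathsf p_s^3\rangle ds=-\alpha^3/(4\Lambda)$. By Lemma~\ref{lem:limit}, $u^{f_n}\to u^{f-\alpha^3/(4\Lambda)}$.

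We apply this $k$ times with $\alpha=k^{-1/3}$. For suitable lacunary $n_1<\dots<n_k$, the profile started from $k^{-1/3}\sum_in_i^{2/3}\mathsf p(n_i\,\cdot)$ is as close as we wish to $u^{-1/(4\Lambda)}$. This initial value has norm $O(k^{-1/3})$ in $\CC^{-2/3}$, which proves (i).

\subsection{The one-loop correction}

For small $\alpha>0$, the contraction principle in the norm $\sup_t\exp(\pi^2t)\|\cdot\|_\infty$ solves
\[
\bar u(t)=\alpha\mathsf p_t-\frac13\int_0^tG^0_{t-s}*\bigl(\bar u^3-\langle\bar u^3\rangle\bigr)ds+\frac13\int_t^\infty\langle\bar u^3\rangle ds .
\]
This is a solution of \eqref{eq:mf}, and $\bar u=\alpha\mathsf p_t+O(\alpha^3\exp(-\pi^2t))$. Let $f_n=n\bar u(0,n\,\cdot)$. The mean-field solution $n\bar u(n^2t,nx)$ tends to zero for $t>0$.

Write $u^{f_n}(t,x)=(n\bar u+d_n)(n^2t,nx)$. On $[0,n^2]$ the $2$-periodic function $d_n$ solves
\[
\partial_td_n=\Delta d_n-\Bigl(\bar u^2+\frac{\bar ud_n}n+\frac{d_n^2}{3n^2}\Bigr)d_n+\m_n\Bigl(\bar u+\frac{d_n}n\Bigr),\qquad d_n(0)=0,
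\]
where $\m_n(t,x)=n^{-1}\m[u^{f_n}](t/n^2,x/n)=O(t^{-1/2})$. The first bracket is non-negative, so Gronwall's inequality gives $|d_n|\ls\alpha$. Hence $\m_n$ converges to the function $\m_\infty$ given by the formula in \eqref{eq:limit} for $\bar u$, with $\R^3$ in place of $\T$ and $\int_t^\infty$ in place of $\int_t^1$. So $d_n$ converges locally uniformly to the solution of
\[
\partial_td_\infty=\Delta d_\infty-\bar u^2d_\infty+\m_\infty\bar u,\qquad d_\infty(0)=0.
\]
For $t\ge1$, all terms on the right-hand side of the equation for $d_n$ other than the Laplacian are $O(\exp(-\pi^2t)+t^{-1/2}/n)$. Every limit point of $u^{f_n}$ therefore equals $d+O(\sqrt t)$, where
\[
d=\lim_{t\to\infty}\langle d_\infty(t)\rangle=\int_0^\infty\langle\m_\infty\bar u-\bar u^2d_\infty\rangle\,dt .
\]
Thus $u^{f_n}\to u^d$, and it remains to show that $d\ne0$ for small $\alpha$.

Let $c_0=4(8\pi)^{-3/2}$. The Dyson series for $H^{\bar u}$ gives $\m_\infty=c_0t^{-1/2}+\alpha^2\m'+O(\alpha^4)$, where
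\[
\m'(t)=2\int_0^t\int_{t-r}^{t+r}\bigl(G^0_{t-r}G^0_{s'}\bigr)*\mathsf p_r^2\;ds'\,dr .
\]
Moreover $d_\infty=2\alpha c_0\sqrt t\,\mathsf p_t+O(\alpha^3)$, and $\langle\bar u(t)\rangle=\frac13\int_t^\infty\langle\bar u^3\rangle ds$. Therefore
\[
\frac d{\alpha^3}=\int_0^\infty\langle\m'\mathsf p_t\rangle dt+\Bigl(\frac13-1\Bigr)\int_0^\infty2c_0\sqrt t\,\langle\mathsf p_t^3\rangle dt+O(\alpha^2).
\]
The second term equals $-\frac23\Upsilon$, where $\Upsilon=\frac34c_0\sqrt\pi\,\Lambda^{-3/2}$.

For the first term we use the identity $G^0_sG^0_{s'}=(4\pi(s+s'))^{-3/2}G^0_{ss'/(s+s')}$. The Fourier coefficients of $\mathsf p$ are non-negative, and its squared frequencies are at most $\Lambda$. Hence
\[
\bigl\langle(G^0_{ss'/(s+s')}*\mathsf p_r^2)\,\mathsf p_{r+s}\bigr\rangle\ge\tfrac34\exp(-\Lambda r-2\Lambda s).
\]
We put $s=t-r$ and integrate over $s'\in[s,s+2r]$. This gives
\[
\int_0^\infty\langle\m'\mathsf p_t\rangle dt\ge\frac32c_0\int_0^\infty\!\!\int_0^\infty\exp(-\Lambda r-2\Lambda s)\Bigl(\frac1{\sqrt s}-\frac1{\sqrt{s+r}}\Bigr)ds\,dr=2(\sqrt2-1)\,\Upsilon .
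\]
Since $2(\sqrt2-1)>\frac23$, we have $d>0$ for small $\alpha$. This proves (ii). \qed

\appendix
\section{Properties of the kernels}\label{app}

\begin{lemma}\label{lem:kernel}
For $0\le t\le3$ and every $n$,
\begin{equation}\label{eq:Gj}
|\Delta_jG(z)|\ls(1+\e/\la)^{-n}\la^{-3}(1+|z|/\la)^{-n}.
\end{equation}
The functions $G_t$ and $K*G_t$ are probability densities of order $|z|_\e^{-3}$, and $\|\nabla G_t\|_{L^1}\ls\rho^{-1}$. If $f$ has H\"older constant one for an exponent $\alpha\in(0,1]$, with values in any Banach space, then
\begin{equation}\label{eq:P}
\|(P_t-1)f\|_\infty\ls t^{\alpha/2};\qquad\text{moreover}\quad\|\Delta_jP_t\|_{L^1}\ls\bigl(1+t/(\la\vee\e)^2\bigr)^{-n}.
\end{equation}
As $\ga\to0$, each $\Delta_jG$ converges uniformly to $\Delta_jG^0$, and $G\to G^0$ locally uniformly on $\{t>0\}$.
\end{lemma}

\begin{proof}
We work on $\R^3$ and periodise at the end. The symbol of $-L_\ga$ is $\mathsf a(k)=\e^{-2}(1-\widehat K(k))$. Since $\KK$ is an even smooth probability density with compact support, $\mathsf a(k)$ is comparable to $|k|^2\wedge\e^{-2}$. For every multi-index $l$,
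\[
|k|^{|l|}|\partial^l\mathsf a(k)|\ls\mathsf a(k),\qquad |k|^{|l|}|\partial^l\widehat K(k)|\ls(1+\e|k|)^{-n}.
\]
Hence $|k|^{|l|}|\partial^l\exp(-t\mathsf a)|\ls(1+t\mathsf a)^{-n}$. We also have $1+t|k|^2\ls(1+t\mathsf a)(1+\e|k|)^2$. Integration by parts on the annulus $|k|\approx2^j$ gives \eqref{eq:Gj} and the second bound in \eqref{eq:P}. For $j=-1$ we use instead that all derivatives of the symbols are bounded on bounded sets.

Summing over $j$ gives the bounds on $G$, $K*G$ and $\nabla G$. The operator $P_t$ is convolution with a probability measure of second moment $O(t)$, which proves the first bound in \eqref{eq:P}. Finally, $\mathsf a(k)\to|k|^2$ and $\widehat K\to1$ locally uniformly. This gives the convergence of the blocks, and by \eqref{eq:Gj} that of their sum.
\end{proof}

\end{document}
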